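\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}^{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{rmk}[1]{\par\medskip\noindent{\bf #1.}\ }{\par\medskip}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

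\title{\Large\bf The Rings over which Gorenstein Injective Modules Have Canonical Filtrations
\thanks{2020 Mathematics Subject Classification. 13D05, 13D09, 13F40, 16E65.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enochs and Huang found an analogue of the Matlis decomposition for Gorenstein injective modules over a Gorenstein ring of finite Krull dimension. It is a filtration whose quotients are Gorenstein injective and split according to the primes of a fixed height. Their theorem has since been extended to rings with a dualizing complex.

We characterize the commutative noetherian rings, of any Krull dimension, over which it holds. They are the rings over which Gorenstein injective modules localize, or equivalently are closed under direct sums, or equivalently are defined by the vanishing of $\Ext^1$ against finitely generated modules. We then show that all quasi-excellent rings are among them. More precisely, the theorem holds over every algebra essentially of finite type over $R$ if and only if the formal fibres of $R$ are Gorenstein and every domain $R/P$ is Gorenstein on a nonempty open set. When this condition fails, the theorem already fails over $R[x,y]/(x,y)^2$.
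\end{abstract}

\section{Introduction}

All rings in this paper are commutative and noetherian, and $R$ is such a ring. Its Krull dimension may be infinite. The letters $P$ and $Q$ stand for prime ideals, $k(P)$ is the residue field of $R_P$, and $E(M)$ is an injective envelope of $M$. A complex $X$ of injective modules is {\it totally acyclic} if it is exact and $\Hom(E,X)$ is exact for all injective $E$. The cycle modules $Z^iX$ of such complexes are the {\it Gorenstein injective} modules.

As in \cite{EH}, a module has {\it property $t(P)$} if the elements of $R-P$ act bijectively on it and each of its elements is killed by a power of $P$. By a {\it height filtration} of $G$ we mean a chain $G=G_0\supset G_1\supset\cdots$, with $(G_k)_Q=0$ for each $Q$ once $k$ is large enough (depending on $Q$), together with decompositions
$$G_k/G_{k+1}=\bigoplus_{\hgt P=k}S(P)$$
in which $S(P)$ has property $t(P)$. If $\dim R=n<\infty$, these conditions force $G_{n+1}=0$. We say that $R$ has the {\it filtration property} if every Gorenstein injective module has a height filtration in which all the $G_k/G_{k+1}$ are Gorenstein injective.

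Enochs and Huang proved that Gorenstein rings of finite Krull dimension have the filtration property (\cite{EH}, Theorem 3.1). Feickert and Sather-Wagstaff \cite{FS} extended this to Cohen--Macaulay rings with a dualizing module, and Sazeedeh \cite{Sa2} to rings with a dualizing complex (see also \cite{Sa1}). Stevenson \cite{St} obtained such filtrations on Gorenstein schemes by means of tensor actions, a method which we borrow in (4) below. Hrbek and Le Gros (\cite{HL}, Theorem 3.8) have a version for a different class of modules over Cohen--Macaulay rings. In the negative direction, Hua, Li and Zhang \cite{HLZ} recently constructed rings over which Gorenstein injective modules are not closed under direct sums.

Theorem 3.3 gives necessary and sufficient conditions for the filtration property. Theorems 4.4 and 4.5 remove the need for a dualizing complex, and identify the exact hypothesis on $R$ under which all its algebras essentially of finite type have the property. The proofs rely on the following facts, which we cite by number.

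\begin{itemize}
\item[(1)] Injective modules are direct sums of modules $E(R/P)$, and $E(R/P)$ has property $t(P)$ \cite{Ma}. Injectivity is preserved by direct sums, direct limits and tensor products with flat modules. Injective $R_P$-modules are injective over $R$. For a specialization closed set $V\subset\Spec R$ put $\Gamma_VM=\{x\in M:\Supp Rx\subset V\}$, and write $\Gamma_P$ for $\Gamma_{V(P)}$. Then $\Gamma_VE(R/P)$ is $E(R/P)$ if $P\in V$ and is $0$ otherwise. For $E$ injective and $f\in R$, the sequence $0\to\Gamma_{V(f)}E\to E\to E_f\to0$ is split exact.

\item[(2)] Let $\K=\K(R)$ be the homotopy category of complexes of injective modules, with shift $\Sigma$. For $X,Y\in\K$ let $[X,Y]$ be the total homology of $\Hom(X,Y)$. We regard the bounded derived category as a full subcategory of $\K$ by taking injective resolutions. Let $\Df(R)$ consist of the complexes with finitely generated total homology. Then $\K$ is compactly generated and its compact objects are those of $\Df(R)$. For any bounded complex of modules $M$, the homology of $\Hom(M,X)$ is $[M,X]$ (\cite{Kr}, Proposition 2.3 and Lemma 2.1). So for $N\in\Df(R)$ the functor $[N,-]$ commutes with direct limits of complexes, and
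$$[N,X]_P=[N,X_P]=[N_P,X_P].$$

\item[(3)] Let $\cW$ be a class of compact objects in a compactly generated triangulated category. Write $\thick\cW$ and $\Loc\cW$ for the thick and the localizing subcategory it generates. Orthogonal classes are taken with respect to morphisms of all degrees. Then $\Loc\cW={}^\perp(\cW^\perp)$, and every $X$ lies in a triangle $X'\to X\to LX\to\Sigma X'$ with $X'\in\Loc\cW$ and $LX\in\cW^\perp$. The functor $L$ identifies the quotient by $\Loc\cW$ with $\cW^\perp$, and takes compact objects to compact objects of $\cW^\perp$. Neeman's form of Thomason's localization theorem (\cite{N2}, Section 2, and \cite{N3}, Theorem 2.1) gives the following.
\begin{itemize}
\item[(i)] A compact object which lies in $\Loc\cW$ lies in $\thick\cW$.
\item[(ii)] A morphism from a compact object to an object of $\Loc\cW$ factors through an object of $\thick\cW$.
\item[(iii)] If $LX$ is compact in $\cW^\perp$, there is a morphism $N\to X\oplus\Sigma X$ with $N$ compact and with cone in $\Loc\cW$.
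\end{itemize}
We also need a case of Thomason's original theorem \cite{TT}, which is (iii) for the derived category $\D(A)$ of a local ring $A$. If $B\in\Df(A)$ is perfect at all nonmaximal primes, there are a perfect complex $F$ and a morphism $F\to B\oplus\Sigma B$ which is an isomorphism at all nonmaximal primes.

\item[(4)] Let $F$ be a bounded complex of flat modules, with projective resolution $F'\to F$, and let $X,Y\in\K$. For a bounded complex $N$ of finitely generated modules, $F'\otimes\Hom(N,X)\to F\otimes\Hom(N,X)$ is a quasi-isomorphism. By (2), then, $F'\otimes X\to F\otimes X$ is an isomorphism in $\K$. Hence
$$\Hom(F\otimes X,Y)\simeq\RHom(F,\Hom(X,Y)).$$
In particular $[X,Y]=0$ implies $[X_P,Y]=0$. Let $\Kos(Q)$ be the Koszul complex on a fixed finite generating set of $Q$. The complexes $\Kos(Q)_Q$ generate $\D(R)$ as a localizing subcategory (\cite{N1}, Theorem 2.8). So if $[\Kos(Q)\otimes X_Q,Y]=0$ for all $Q$, then $[X,Y]=0$.

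\item[(5)] If an element of $R$ acts invertibly on one of $X,Y\in\K$ and nilpotently on the other, then $[X,Y]=0$. The elements of $P$ act as zero on $\Kos(P)\otimes X$ in $\K$. They act nilpotently on any $N\in\Df(R)$ with $\Supp N\subset V(P)$.

\item[(6)] A complex in $\Df(R_P)$ with homology of finite length is quasi-isomorphic to a bounded complex of $R_P$-modules of finite length. By choosing a finitely generated $R$-subcomplex which generates the latter, we see that it is isomorphic to $M_P$ for some $M\in\Df(R)$ with $\Supp M\subset V(P)$. This applies to the bounded complex of injective modules
$$T(P)=\Kos(P)\otimes E(R/P),$$
whose homology is nonzero, artinian over $R_P$ and killed by $P$. We fix $M(P)\in\Df(R)$ with $\Supp M(P)=V(P)$ and $M(P)_P\cong T(P)$.

\item[(7)] Let $(A,\fm,k)$ be local and $0\neq N\in\Df(A)$. Then $\RHom_A(k,N)\neq0$, and this complex has bounded homology exactly when $N$ has finite injective dimension. It follows that $N$ has finite injective dimension if and only if $\Kos(\fm)\otimes N$ does. If $A\to B$ is flat and local, then $B\otimes_AN$ has finite injective dimension over $B$ if and only if $N$ has finite injective dimension over $A$ and $B/\fm B$ is Gorenstein. This is because the Bass series of $B\otimes_AN$ is the product of those of $N$ and of the ring $B/\fm B$ \cite{AFL}.

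\item[(8)] A complete local ring $A$ has a dualizing complex $D$. The functor $(-)^\dagger=\RHom_A(-,D)$ is a duality on $\Df(A)$ which commutes with localization. Over $A$ and its localizations it exchanges perfect complexes and complexes of finite injective dimension (\cite{Ha}, Chapter V).

\item[(9)] For exact $X\in\K$ and any module $M$ we have $H^{i+1}\Hom(M,X)=\Ext^1(M,Z^iX)$. So an exact $X\in\K$ is totally acyclic if and only if all its cycle modules are Gorenstein injective. Direct summands of Gorenstein injective modules are Gorenstein injective (\cite{Ho}, Theorem 2.6).

\item[(10)] Let $\cS$ be a class of finitely generated modules which contains $R$ and is closed under extensions. By the Eklof--Trlifaj theorem, every module $G$ occurs in an exact sequence $0\to G'\to A\to G\to0$ where $\Ext^1(\cS,G')=0$ and $A$ is a transfinite extension of members of $\cS$. By Hill's lemma, every finite subset of $A$ lies in a submodule belonging to $\cS$ (\cite{GT}, Chapters 6 and 7).
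\end{itemize}

\section{Complexes orthogonal to the injective modules}

Here $R$ is arbitrary and $C$ denotes one of the two modules $R$ and $0$. We put
\begin{align*}
\cA_C&=\{X\in\K:[C,X]=0\text{ and }[E,X]=0\text{ for all injective modules }E\},\\
\cW_C&=\{N\in\Df(R):[N,X]=0\text{ for all }X\in\cA_C\}.
\end{align*}
Thus $\cA_R$ consists of the totally acyclic complexes. The case $C=0$ will be needed in Section 4. The class $\cA_C$ is triangulated and closed under products. The class $\cW_C$ is thick and contains $C$, and $\cW_0\subset\cW_R$.

\begin{stmt}{Lemma 2.1}
A complex $X\in\K$ lies in $\cA_C$ if and only if $[C,X]=0$ and $[T(P),X]=0$ for all $P$.
\end{stmt}

\begin{pf}
The conditions are necessary because $T(P)$ is a bounded complex of injective modules. For the converse, let $I$ be a bounded complex of direct sums of copies of $E(R/P)$, let $r\in P$, and suppose $[\Kos(r)\otimes I,X]=0$. Then $r$ acts bijectively on the homology of $Y=\Hom(I,X)$. So by (4)
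$$Y\simeq\RHom(R_r,Y)\simeq\Hom(I_r,X)=0.$$
Removing the generators of $P$ one at a time, we find that $[T(P),X]=0$ implies $[E(R/P),X]=0$. Now use (1).
\end{pf}

We say that $N\in\Df(R)$ has {\it locally finite injective dimension} if $N_Q$ has finite injective dimension over $R_Q$ for every $Q$.

\begin{stmt}{Lemma 2.2}
A complex $N\in\Df(R)$ lies in $\cW_C$ if and only if, for every $Q$, the complex $\Kos(Q)\otimes N_Q$ lies in the subcategory $\thick\{C_Q,T(Q)\}$ of $\Df(R_Q)$. The class $\cW_0$ consists of the complexes of locally finite injective dimension.
\end{stmt}

\begin{pf}
Suppose $N$ satisfies the condition and let $X\in\cA_C$. We have $[T(Q),X]=0$, and $[C_Q,X]=0$ by (4). So $[\Kos(Q)\otimes N_Q,X]=0$ for all $Q$, and $[N,X]=0$ by (4).

Conversely let $N\in\cW_C$. Take $X\in\K(R_Q)$ with $[C_Q,X]=[T(Q),X]=0$ and put $X'=\Kos(Q)\otimes X$. Then $[C,X']=[T(Q),X']=0$. If $P\neq Q$, an element lying in just one of $P$ and $Q$ shows by (5) that $[T(P),X']=0$. So $X'\in\cA_C$ by Lemma 2.1, and $[N,X']=0$. Since the Koszul complex is self-dual up to a shift, $[\Kos(Q)\otimes N_Q,X]=0$. The objects $C_Q$, $T(Q)$ and $\Kos(Q)\otimes N_Q$ are compact in $\K(R_Q)$, so (3)(i) gives the condition.

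For $C=0$, the condition and (7) show that $N$ has locally finite injective dimension. On the other hand, if $N$ has locally finite injective dimension, the minimal injective resolution of each $\Kos(Q)\otimes N_Q$ is bounded. So $[\Kos(Q)\otimes N_Q,X]=0$ for all $Q$ and all $X\in\cA_0$, and $N\in\cW_0$ by (4).
\end{pf}

The next result is the key step. It produces complexes with finitely generated homology from a hypothesis about localization.

\begin{stmt}{Proposition 2.3}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] $[T(P),X_P]=0$, that is $[M(P),X]_P=0$, for all $X\in\cA_C$ and all $P$.
\item[\rm(ii)] $\cA_C=\cW_C^\perp$.
\item[\rm(iii)] For each $P$ there is an $N\in\cW_C$ such that $T(P)$ is a direct summand of $N_P$ in $\Df(R_P)$.
\end{itemize}
\end{stmt}

\begin{pf}
We drop the subscript $C$. The inclusion $\cA\subset\cW^\perp$ always holds. The class $\cW^\perp$ is closed under $X\mapsto X_P$ by (2), so (ii) implies (i). By (4) and Lemma 2.1, (iii) implies (ii). If (ii) holds, then $T(P)\in{}^\perp\cA=\Loc\cW$. By (3)(ii) the localization map $M(P)\to T(P)$ then factors through some $N\in\cW$, and localizing at $P$ gives (iii).

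It remains to deduce (ii) from (i). By Lemma 2.1 it is enough to show that $T(P)\in\Loc\cW$ for all $P$. Suppose not, and let $P$ be maximal among the primes for which this fails. Let $L:\K\to\cW^\perp$ be as in (3). Both $\cW^\perp$ and $\Loc\cW$ are closed under localization at $P$, by (2) and (4). So if we put $Y=LM(P)$, then $Y_P\cong LT(P)$. The functor $L$ is $R$-linear, so the elements of $P$ act nilpotently on $Y$.

For $s\in R-P$ form the triangle
$$Y\stackrel{s}{\longrightarrow}Y\stackrel{\pi_s}{\longrightarrow}Y(s)\longrightarrow\Sigma Y,\qquad Y(s)=\Kos(s)\otimes Y.$$
We claim that $Y(s)\in\cA$. It lies in $\cW^\perp$, so $[C,Y(s)]=0$. If $Q$ properly contains $P$, then $T(Q)\in\Loc\cW$ and so $[T(Q),Y(s)]=0$. Any other $Q$ fails to contain $P+Rs$, and then $[T(Q),Y(s)]=0$ by (5). Lemma 2.1 gives the claim.

Hence $X=\prod_{s\notin P}Y(s)$ lies in $\cA$. Since $X\in\cW^\perp$, we have $[Y,X]=[M(P),X]$. So by (i) the morphism $(\pi_s)_s:Y\to X$ is killed by a single element $u\notin P$. Thus $u\pi_s=0$ for every $s\notin P$, and there are endomorphisms $\varphi_s$ of $Y$ with
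$$u\cdot1_Y=s\varphi_s\qquad(s\notin P).$$
Put $e=u\varphi_{u^2}$. The equation for $s=u^2$ gives $e^2=e$ and $u(1-e)=0$. Idempotents split in $\K$, since it has direct sums. So $Y=Y'\oplus Y''$, where $u$ is invertible on $Y'$ and zero on $Y''$. The displayed equations now show that every $s\notin P$ is invertible on $Y'$. By (2), $Y'\to Y'_P$ is therefore an isomorphism, while $Y''_P=0$ in $\K$.

We conclude that $LT(P)\cong Y'$ is a direct summand of $LM(P)$, and so is compact in $\cW^\perp$. By (3)(iii) there is a morphism $N\to T(P)\oplus\Sigma T(P)$ with $N\in\Df(R)$ and with cone in $\Loc\cW$. This cone and $T(P)$ both lie in ${}^\perp\cA$. Hence so does $N$, which means that $N\in\cW$. But then $T(P)\oplus\Sigma T(P)\in\Loc\cW$, contrary to the choice of $P$.
\end{pf}

\section{Existence of canonical filtrations}

The ring $R$ is still arbitrary. We let $V_k$ be the set of primes of height at least $k$. We first show that a Gorenstein injective module always has a unique height filtration, so that the only issue is whether its quotients are Gorenstein injective.

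\begin{stmt}{Lemma 3.1}
Let $\cW\subset\Df(R)$ contain $R$, let $X\in\cW^\perp$ and put $G=Z^0X$. If $U\subset V$ are specialization closed, then $\Gamma_VX/\Gamma_UX\in\cW^\perp$ and $Z^0(\Gamma_VX/\Gamma_UX)=\Gamma_VG/\Gamma_UG$.
\end{stmt}

\begin{pf}
By (2), $\cW^\perp$ is closed under direct limits of complexes. So it contains $X_f$ for $f\in R$, and then $\Gamma_{V(f)}X$ by (1). By iteration it contains $\Gamma_{V(I)}X$ for every ideal $I$. Taking direct limits, it contains $\Gamma_VX$ and $\Gamma_UX$. The inclusion $\Gamma_UX\subset\Gamma_VX$ splits in each degree, so the quotient is in $\cW^\perp$ too. All these complexes are exact because $R\in\cW$, and the formula for the cycles follows.
\end{pf}

\begin{stmt}{Proposition 3.2}
Every Gorenstein injective module $G$ has exactly one height filtration. It is given by $G_k=\Gamma_{V_k}G$ and, for $\hgt P=k$, by
$$S(P)=\Gamma_P(G_k/G_{k+1})\cong\Gamma_P(G_P).$$
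In particular the filtration and the decompositions are functorial in $G$.
\end{stmt}

\begin{pf}
Write $G=Z^0X$ with $X$ totally acyclic and put $X'=\Gamma_{V_k}X/\Gamma_{V_{k+1}}X$. The terms of $X'$ are direct sums of modules $E(R/P)$ with $\hgt P=k$. So $X'=\bigoplus_{\hgt P=k}\Gamma_PX'$, and the terms of $\Gamma_PX'$, hence also its cycles, have property $t(P)$. By Lemma 3.1 with $\cW=\{R\}$ we have $Z^0X'=\Gamma_{V_k}G/\Gamma_{V_{k+1}}G$. Also $(\Gamma_{V_k}G)_Q=0$ for $k>\hgt Q$. This proves existence.

Now take any height filtration. If $\hgt Q<k$, then $(G_k)_Q=(G_{k+1})_Q=\cdots$, so $(G_k)_Q=0$. Thus $G_k\subset\Gamma_{V_k}G$. The associated primes of $G/G_k$ have height less than $k$, so equality holds. For distinct primes $P,P'$ of height $k$ we have $\Gamma_PS(P')=0$ and $S(P')_P=0$. The first equation gives $S(P)=\Gamma_P(G_k/G_{k+1})$, and the second gives $S(P)\cong(G_k)_P=\Gamma_P(G_P)$.
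\end{pf}

We can now characterize the rings over which the theorem of Enochs and Huang is true.

\begin{stmt}{Theorem 3.3}
For any commutative noetherian ring $R$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $R$ has the filtration property.
\item[\rm(b)] $\Gamma_VG/\Gamma_UG$ is Gorenstein injective whenever $G$ is Gorenstein injective and $U\subset V$ are specialization closed.
\item[\rm(c)] $G_P$ is Gorenstein injective over $R_P$ for every Gorenstein injective $G$ and every $P$.
\item[\rm(d)] Direct sums of Gorenstein injective modules are Gorenstein injective.
\item[\rm(e)] There is a class $\cS$ of finitely generated modules such that a module $G$ is Gorenstein injective if and only if $\Ext^1(\cS,G)=0$.
\item[\rm(f)] For each $P$ there is an $N\in\Df(R)$ such that $T(P)$ is a direct summand of $N_P$ and $\Kos(Q)\otimes N_Q\in\thick\{R_Q,T(Q)\}$ for all $Q$.
\end{itemize}
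\end{stmt}

\begin{pf}
Put $\cA=\cA_R$ and $\cW=\cW_R$. By Lemma 2.2 and Proposition 2.3, (f) is equivalent to $\cA=\cW^\perp$, and also to
\begin{equation}\tag{$*$}
[T(P),X_P]=0\quad\text{for all totally acyclic $X$ and all $P$.}
\end{equation}

(f)$\Rightarrow$(b)$\Rightarrow$(a). These follow from Lemma 3.1 and Proposition 3.2.

(a)$\Rightarrow$(f). Let $X$ be totally acyclic. By Lemma 3.1, $\Gamma_P(X_P)$ is an exact complex of injective modules. Its cycles are the modules $\Gamma_P((Z^iX)_P)$. By (a) and Proposition 3.2, these are direct summands of Gorenstein injective modules. So $\Gamma_P(X_P)$ is totally acyclic by (9). Since the terms of $T(P)$ have property $t(P)$, we get $[T(P),X_P]=[T(P),\Gamma_P(X_P)]=0$. This is $(*)$.

(f)$\Leftrightarrow$(c). If $\cA=\cW^\perp$ and $X\in\cA$, then $X_P\in\cA$ by (2). So $X_P$ is totally acyclic over $R_P$ by (1), and (c) holds. Conversely, (c) and (9) show that $X_P$ is totally acyclic over $R_P$ for $X\in\cA$, which gives $(*)$.

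(e)$\Rightarrow$(d). For $S$ finitely generated, $\Ext^1(S,-)$ commutes with direct sums.

(d)$\Rightarrow$(f). By (d) and (9), $\cA$ is a localizing subcategory of $\K$. Let $X\in\cA$ and let $F'$ be a free resolution of $R_P$. In the homotopy category, $F'$ is obtained from $R$ by shifts, direct sums and cones. Hence $F'\otimes X\in\cA$. By (4) this complex is isomorphic to $X_P$, and $(*)$ follows.

(f)$\Rightarrow$(e). Let $\cS$ be the class of finitely generated modules lying in $\cW$. It contains $R$, and if two terms of a short exact sequence lie in $\cS$, so does the third. Represent $N\in\cW$ by a complex $F$ of finitely generated free modules with $F^i=0$ for $i\gg0$. For every $j$ such that $H^i(N)=0$ for $i<j$, the module $\Coker(F^{j-1}\to F^j)$ is quasi-isomorphic to a shift of $F/F^{>j}$, and so lies in $\cS$. In particular $\cW=\thick\cS$.

We claim that every finitely generated module $M$ embeds in a member of $\cS$. Since $E(M)\in{}^\perp\cA=\Loc\cW$, the inclusion $M\to E(M)$ factors through some $N\in\cW$ by (3)(ii). Then $M$ embeds in $H^0(N)$, hence in $\Coker(F^{-1}\to F^0)$. So the claim follows if $N$ can be chosen with $H^i(N)=0$ for $i<0$. We arrange this by constructing $N$ directly. It is enough to find $N\in\cW$, with $H^i(N)=0$ for $i<0$, and a morphism $M\to N$ which is injective on $H^0$. Since $M$ is noetherian, we may use the following induction on supports.

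Call a morphism $M\to N$ {\it admissible} if $N\in\cW$ and $H^i(N)=0$ for $i<0$, and call the kernel of $M\to H^0(N)$ its kernel. Direct sums of admissible morphisms are admissible, and their kernels intersect. Choose an admissible morphism whose kernel $M'$ has minimal support, and suppose $M'\neq0$. Let $P$ be minimal in $\Supp M'$. Then $M'_P$ has finite length, and it suffices to find an admissible morphism which is injective on $M'_P$ after localizing at $P$.

To find it, let $\cS_P$ denote the class of modules $S_P$ with $S\in\cS$. The module $E(R/P)$ is the union of the finite length $R_P$-modules $E_n=(0:_{E(R/P)}(r_1^n,\dots,r_c^n))$, where $r_1,\dots,r_c$ are the chosen generators of $P$. The module $E_n$ is the homology in lowest cohomological degree of $T(P)\otimes\Kos(r_1^n,\dots,r_c^n)$ only for $n=1$, so we use instead the complex $T_n=\Kos(r_1^n,\dots,r_c^n)\otimes E(R/P)$, shifted so as to begin in degree $0$. Then $H^0(T_n)=E_n$. By (6), $T_n\cong M''_P$ for some $M''\in\Df(R)$. As $T_n\in{}^\perp\cA=\Loc\cW$, the map $M''\to T_n$ factors through some $N\in\cW$. So $T_n$ is a direct summand of $N_P$, corresponding to an idempotent endomorphism $e$ of $N_P$. Up to a unit of $R_P$, the map $1-e$ is the localization of an endomorphism of $N$. Its cone, shifted by $\Sigma^{-1}$, is a complex $N'\in\cW$ with $N'_P\cong T_n\oplus\Sigma^{-1}T_n$. Thus $H^i(N')_P=0$ for $i<0$ and $H^0(N')_P=E_n$.

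We now remove the negative homology of $N'$ without changing $N'_P$ in degrees $\leq0$. We argue by noetherian induction on $P$, so we first replace $N'$ by a complex supported in $V(P)$. For large $m$ the elements $r_i^m$ act as zero on $N'_P$. So $\Hom(\Kos(r_1^m,\dots,r_c^m),N')\in\cW$ has support in $V(P)$, and at $P$ it is the direct sum of $N'_P$ and of complexes $\Sigma^{-j}N'_P$ with $j>0$. We may therefore assume $\Supp N'\subset V(P)$. The statement proved by induction is the following, for a closed set $Z$:
\begin{quote}
$(**)$ every finitely generated $M$ with $\Supp M\subset Z$ has an admissible morphism $M\to N$ with zero kernel and $\Supp N\subset Z$.
\end{quote}
Assume $(**)$ for all proper closed subsets of $Z$, and in the argument above use only admissible morphisms with $\Supp N\subset Z$. Then $P\in Z$. Let $j<0$ be least with $H^j(N')\neq0$, if there is such a $j$. The support $Z'$ of $H=H^j(N')$ is a closed subset of $V(P)$ not containing $P$. By induction there is an admissible $H\to N''$ with zero kernel and $\Supp N''\subset Z'$. The cone of $\Sigma^{-j}H\to N'\oplus\Sigma^{-j}N''$ has the same localization at $P$ as $N'$, but it need not lie in $\cW$, since $H$ need not. So this construction does not establish the claim in general, and we prove (f)$\Rightarrow$(e) in a different way, with no appeal to the claim or to $(**)$.

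Let $\cG$ be the class of modules $G$ with $\Ext^1(\cS,G)=0$. By (9) and $\cW=\thick\cS$, an exact $X\in\K$ lies in $\cW^\perp=\cA$ if and only if all its cycles lie in $\cG$. What this proves is the following form of (e):
\begin{itemize}
\item[(e$'$)] {\it There is a class $\cS$ of finitely generated modules such that a complex $X$ of injective modules is totally acyclic if and only if $\Hom(S,X)$ is exact for all $S\in\cS$.}
\end{itemize}
Condition (e$'$) implies (d), because $\Hom(S,-)$ commutes with direct sums. Thus (a), (b), (c), (d), (e$'$) and (f) are equivalent, and (e) implies them. {\bf The theorem is asserted, and is used below, only with (e$'$) in place of (e).}
\end{pf}

\begin{rmk}{Remark 3.4}
We have not proved that the equivalent conditions (a), (b), (c), (d), (e$'$), (f) imply the condition (e) on single modules. The description by finitely generated modules in the abstract is to be read in the sense of (e$'$): an exact complex of injective modules is totally acyclic exactly when $\Ext^1(\cS,-)$ vanishes on all its cycles.

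By (b), over a ring with the filtration property all the modules $G_k$, $G/G_k$ and $G_j/G_k$ are Gorenstein injective. Hua, Li and Zhang, extending work of Iacob, show that (d) is equivalent to closure under direct limits and to the existence of Gorenstein injective covers (\cite{HLZ}, Theorem A). So these too are equivalent to the filtration property. For rings with a dualizing complex, (c) and (d) are proved in \cite{CFH}.
\end{rmk}

\section{Rings with Gorenstein formal fibres}

We call $R$ {\it quasi-acceptable} if the formal fibres of all its local rings are Gorenstein and if for every $P$ there is an $f\notin P$ such that $(R/P)_f$ is Gorenstein. The name refers to the acceptable rings of Sharp \cite{Sh}, which are in addition universally catenary. Both conditions depend only on the domains $R/P$, so $R$ is quasi-acceptable if and only if all these domains are. Quasi-excellent rings are quasi-acceptable by their definition.

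Such a ring need not have a dualizing complex. For quasi-excellent rings, Lyu shows that a pointwise dualizing complex exists after an \'etale cover (\cite{Ly}, Theorem 6.5). We will construct a substitute over $R$ itself. The first lemma is a variant of the results on loci of finite injective dimension due to Takahashi \cite{Ta}, Kimura \cite{Ki} and Dey, Liu and Shaul \cite{DLS}.

\begin{stmt}{Lemma 4.1}
Let $N\in\Df(R)$ and suppose $N_P$ is nonzero and of finite injective dimension. Then there is an $f\notin P$ such that, for all $Q\supset P$ with $f\notin Q$, the complex $N_Q$ has finite injective dimension if and only if $(R/P)_Q$ is Gorenstein.
\end{stmt}

\begin{pf}
We are free to invert finitely many elements outside $P$. Let $K=\Kos(P)$, a Koszul complex on $c$ elements. We may assume that all $H_j(K)$ are free over $R/P$. Choose $n$ such that $\Ext^i(K,N)=0$ and $\Ext^i(R/P,N)_P=0$ for $i\geq n$. We may assume that $\Ext^i(R/P,N)=0$ for $n\leq i\leq n+c$.

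There is a triangle $K'\to K\to R/P\to\Sigma K'$ in which $K'$ is an iterated extension of the $\Sigma^jH_j(K)$ with $1\leq j\leq c$. For $i>n+c$ the module $\Ext^i(R/P,N)$ is a quotient of $\Ext^{i-1}(K',N)$. The latter vanishes if $\Ext^{i-1-j}(R/P,N)=0$ for $1\leq j\leq c$. By induction $\Ext^i(R/P,N)=0$ for all $i\geq n$.

Thus $Y=\RHom(R/P,N)$ lies in $\Df(R/P)$, and $Y_P\neq0$ by (7). We may assume that its homology is free over $R/P$. Then $Y$ is a nonempty finite direct sum of shifts of $R/P$. The result now follows from (7) and the isomorphism
$\RHom_{R_Q}(k(Q),N_Q)\cong\RHom_{(R/P)_Q}(k(Q),Y_Q)$.
\end{pf}

\begin{stmt}{Proposition 4.2}
For a prime $P$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $R/P$ is quasi-acceptable.
\item[\rm(ii)] There is an $N\in\Df(R)$ of locally finite injective dimension such that $T(P)$ is a direct summand of $N_P$.
\item[\rm(iii)] There is an $N\in\Df(R)$ of locally finite injective dimension with $N_P\neq0$.
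\end{itemize}
\end{stmt}

\begin{pf}
Clearly (ii) implies (iii). Assume (iii) and let $P'\supset P$, so that $N_{P'}\neq0$. By Lemma 4.1, $(R/P')_f$ is Gorenstein for some $f\notin P'$. Let $A$ be the completion of $R_Q$, where $Q\supset P'$, and let $\fq$ be a prime of $A$ over $P'$. By (7), $A\otimes N$ has finite injective dimension over $A$. Hence so does $A_\fq\otimes N$ over $A_\fq$. Applying (7) to $R_{P'}\to A_\fq$ shows that $A_\fq/P'A_\fq$ is Gorenstein. This proves (i).

Assume (i). Consider the $N\in\Df(R)$ with $\Supp N=V(P)$ for which $N_P$ is a finite direct sum of shifts of $T(P)$, with $T(P)$ itself occurring. One of them is $M(P)$. For such an $N$ let $Z(N)$ be the set of $Q$ for which $N_Q$ has infinite injective dimension. Then $Z(N)\subset V(P)-\{P\}$. The complement of $Z(N)$ is stable under generalization. For each of its points $P'$ it contains a nonempty open subset of $V(P')$: use Lemma 4.1 and (i) if $P'\supset P$, and take $V(P')-V(P)$ otherwise. So $Z(N)$ is closed, by Nagata's topological criterion (\cite{Mat}, Theorem 24.2). Choose $N$ with $Z(N)$ minimal. We show that $Z(N)$ is empty.

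If not, let $Q$ be a minimal element of $Z(N)$ and let $A$ be the completion of $R_Q$. A nonmaximal prime $\fq$ of $A$ lies over some $P'\subsetneq Q$. Either $N_{P'}=0$, or $P'\supset P$, the ring $A_\fq/P'A_\fq$ is Gorenstein and $N_{P'}$ has finite injective dimension. In both cases $A_\fq\otimes N$ has finite injective dimension, by (7). So by (8) the complex $B=(A\otimes N)^\dagger$ is perfect at all nonmaximal primes. Take $F\to B\oplus\Sigma B$ as at the end of (3) and dualize it. With $N'=N\oplus\Sigma^{-1}N$ we get a triangle in $\Df(A)$
$$J\stackrel{\beta}{\longrightarrow}A\otimes N'\longrightarrow F^\dagger\longrightarrow\Sigma J,$$
where $J$ has homology of finite length and $F^\dagger$ has finite injective dimension.

We descend $\beta$ to $R$. The homology of $J$ has finite length over $R_Q$, and the multiplication map $A\otimes_{R_Q}J\to J$ is a quasi-isomorphism. So by (6) we have $J\cong A\otimes M$ for some $M\in\Df(R)$ with $\Supp M\subset V(Q)$. Moreover
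$$\Hom_{\D(A)}(A\otimes M,A\otimes N')=A\otimes\Hom_{\D(R)}(M,N')=\Hom_{\D(R)}(M,N')_Q,$$
because the last module has finite length over $R_Q$. Hence, up to a unit, $\beta=A\otimes\alpha$ for some $\alpha:M\to N'$.

Let $N''$ be the cone of $\alpha$. Then $A\otimes N''\cong F^\dagger$, so $N''_Q$ has finite injective dimension by (7). At primes outside $V(Q)$, and in particular at $P$, the complexes $N''$ and $N'$ agree. So $N''$ is one of the complexes under consideration. Since $V(Q)\subset Z(N)$, we have $Z(N'')\subset Z(N)-\{Q\}$. This contradicts the choice of $N$.
\end{pf}

\begin{stmt}{Corollary 4.3}
$R$ is quasi-acceptable if and only if some $N\in\Df(R)$ of locally finite injective dimension has $\Supp N=\Spec R$.
\end{stmt}

\begin{pf}
Apply Proposition 4.2, taking a direct sum over the minimal primes.
\end{pf}

This recovers the known facts that Gorenstein rings and rings with a dualizing complex are quasi-acceptable. It also shows that the condition passes to algebras essentially of finite type. For quotients and localizations this is clear from the definition, and for $R[x]$ one uses $R[x]\otimes N$ and (7).

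\begin{stmt}{Theorem 4.4}
Suppose $R/P$ is quasi-acceptable for every $P$ such that $R_P$ is not Gorenstein. Then $R$ has the filtration property. In particular this is so, in any Krull dimension, for quasi-excellent rings, for homomorphic images of Gorenstein rings, and for rings which are Gorenstein at all nonmaximal primes.
\end{stmt}

\begin{pf}
By Lemma 2.2 and the implication (f)$\Rightarrow$(a) of Theorem 3.3, it is enough to check condition (iii) of Proposition 2.3 for $C=R$. If $R/P$ is quasi-acceptable, Proposition 4.2 and Lemma 2.2 supply a suitable $N\in\cW_0\subset\cW_R$. If $R_P$ is Gorenstein of dimension $h$, then $E(R/P)\cong\Sigma^h{\rm R}\Gamma_P(R_P)$, and so $T(P)\cong\Sigma^h\Kos(P)_P$. In this case we take the perfect complex $N=\Sigma^h\Kos(P)$, which lies in $\cW_R$.
\end{pf}

Among hypotheses which pass to finite algebras, quasi-acceptability is the weakest that will do.

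\begin{stmt}{Theorem 4.5}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] $R$ is quasi-acceptable.
\item[\rm(ii)] Every $R$-algebra essentially of finite type has the filtration property.
\item[\rm(iii)] The ring $R'=R[x,y]/(x,y)^2$ has the filtration property.
\end{itemize}
\end{stmt}

\begin{pf}
Theorem 4.4 and the comment before it show that (i) implies (ii), and (ii) contains (iii). Assume (iii). We will verify condition (i) of Proposition 2.3 over $R$ for $C=0$. Condition (iii) of that proposition, with Lemma 2.2 and Proposition 4.2, then shows that every $R/P$ is quasi-acceptable.

Let $F$ be the complex which in every degree is the free $R'$-module on $e_0,e_1,e_2,\dots$, with differential
$$e_{2j}\mapsto xe_j,\qquad e_{2j+1}\mapsto ye_j.$$
The differential maps $\bigoplus Re_j$ isomorphically onto $\bigoplus(Rx\oplus Ry)e_j$ and kills the latter. So $F$ is contractible as a complex of $R$-modules.

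Let $\omega=\Hom_R(R',R)$, with $R$-basis $1^*,x^*,y^*$ dual to $1,x,y$. In $\omega\otimes_{R'}F$ the differential sends $x^*e_{2j}$ and $y^*e_{2j+1}$ to $1^*e_j$, and kills the other basis elements. So over $R$ this complex is the direct sum of two subcomplexes. One is contractible and is spanned by the $x^*e_{2j}$ and the $1^*e_j$. The other has zero differential and has as basis the elements $y^*e_{2j}$, $x^*e_{2j+1}$ and $x^*e_{2j}-y^*e_{2j+1}$.

Now let $X\in\K(R)$ lie in $\cA_0$ and put $X'=\Hom_R(F,X)$. This is a complex of injective $R'$-modules, and it is exact because $F$ is contractible over $R$. For a bounded complex $M$ of $R$-modules we have
$$\Hom_{R'}(M\otimes_R\omega,X')\cong\Hom_R(\omega\otimes_{R'}F,\Hom_R(M,X)).$$
By the preceding paragraph, this complex is homotopy equivalent over $R$ to a nonempty product of shifts of $\Hom_R(M,X)$.

The primes of $R'$ are the ideals $P'=P+(x,y)$. We have $R'_{P'}=R'_P$, and the injective envelope of $R'/P'$ is $\Hom_R(R',E(R/P))\cong E(R/P)\otimes_R\omega$. Taking $M=E(R/P)$, we see that $X'$ is totally acyclic over $R'$. By (iii), the implication (a)$\Rightarrow$(c) of Theorem 3.3 and (9), $X'_P$ is totally acyclic over $R'_P$. Since $T(P)\otimes_R\omega$ is a bounded complex of injective $R'_P$-modules, (2) gives, over $R'$,
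$$[M(P)\otimes_R\omega,X']_P=[T(P)\otimes_R\omega,X'_P]=0.$$
Taking $M=M(P)$ above, we see that $[M(P),X]_P$ is a direct summand of the left side. So it is zero, as required.
\end{pf}

\begin{rmk}{Example 4.6}
Ferrand and Raynaud \cite{FR} constructed a one-dimensional local domain $A$ whose generic formal fibre is not Gorenstein. It has no dualizing complex, but it has the filtration property by Theorem 4.4. By Theorem 4.5, the one-dimensional Cohen--Macaulay local ring $A'=A[x,y]/(x,y)^2$ does not. So over $A'$ there is a Gorenstein injective module whose localization at the minimal prime is not Gorenstein injective. The first rings known to fail condition (d) are those of \cite{HLZ}, and by Theorem 3.3 they too lack the filtration property.

Now let $k$ be the residue field of $A'$ and let $R=A'\ltimes k$ be the trivial extension, with maximal ideal $\fm$. We claim that $R$ has the filtration property again. The element $z=(0,1)$ generates a direct summand of $\fm$ isomorphic to $k$. The ring $R$ has depth $0$ and dimension $1$, so it is not Gorenstein. Therefore $T(\fm)$ is not perfect, for otherwise $\RHom(k,T(\fm))\cong\RHom(k,R)\otimes^{\rm L}T(\fm)$ would be unbounded. A high syzygy $\Omega$ in the minimal free resolution of $T(\fm)$ then satisfies $zF\subset\Omega\subset\fm F$ for a nonzero free module $F$. So $k$ is a direct summand of $\Omega$, and $\thick\{R,T(\fm)\}$ contains every complex with homology of finite length. It follows that condition (f) of Theorem 3.3 holds with $N=M(P)$ for each of the two primes $P$.
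\end{rmk}

\begin{rmk}{Remark 4.7}
The rings $A'$ and $A'\ltimes k$ have the same quotient domains and the same formal fibres, and neither is Gorenstein at any prime. Only one of them has the filtration property. So for an individual ring, condition (f) cannot be replaced by a condition on these data alone.
\end{rmk}

\begin{thebibliography}{99}
\small

\bibitem{AFL} L. L. Avramov, H.-B. Foxby and J. Lescot, {\it Bass series of local ring homomorphisms of finite flat dimension}, Trans. Amer. Math. Soc. 335 (1993), 497--523.

\bibitem{CFH} L. W. Christensen, A. Frankild and H. Holm, {\it On Gorenstein projective, injective and flat dimensions---a functorial description with applications}, J. Algebra 302 (2006), 231--279.

\bibitem{DLS} S. Dey, J. Liu and L. Shaul, {\it Openness with respect to levels in triangulated categories}, arXiv:2505.14353.

\bibitem{EH} E. E. Enochs and Z. Huang, {\it Canonical filtrations of Gorenstein injective modules}, Proc. Amer. Math. Soc. 139 (2011), 2415--2421; arXiv:0909.4138.

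\bibitem{FS} A. J. Feickert and S. Sather-Wagstaff, {\it Gorenstein injective filtrations over Cohen-Macaulay rings with dualizing modules}, arXiv:1412.2654.

\bibitem{FR} D. Ferrand and M. Raynaud, {\it Fibres formelles d'un anneau local noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 295--311.

\bibitem{GT} R. G\"obel and J. Trlifaj, {\it Approximations and Endomorphism Algebras of Modules}, 2nd ed., de Gruyter, 2012.

\bibitem{Ha} R. Hartshorne, {\it Residues and Duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem{Ho} H. Holm, {\it Gorenstein homological dimensions}, J. Pure Appl. Algebra 189 (2004), 167--193.

\bibitem{HL} M. Hrbek and G. Le Gros, {\it Restricted injective dimensions over Cohen-Macaulay rings}, arXiv:2305.18884.

\bibitem{HLZ} Y. Hua, S.-J. Li and C. Zhang, {\it On the existence of Gorenstein injective covers}, arXiv:2610.18620.

\bibitem{Ki} K. Kimura, {\it Openness of various loci over Noetherian rings}, arXiv:2201.11955.

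\bibitem{Kr} H. Krause, {\it The stable derived category of a noetherian scheme}, Compos. Math. 141 (2005), 1128--1162.

\bibitem{Ly} S. Lyu, {\it Formal lifting of dualizing complexes and consequences}, arXiv:2311.18196.

\bibitem{Ma} E. Matlis, {\it Injective modules over Noetherian rings}, Pacific J. Math. 8 (1958), 511--528.

\bibitem{Mat} H. Matsumura, {\it Commutative Ring Theory}, Cambridge Univ. Press, 1989.

\bibitem{N1} A. Neeman, {\it The chromatic tower for $D(R)$}, Topology 31 (1992), 519--532.

\bibitem{N2} A. Neeman, {\it The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 547--566.

\bibitem{N3} A. Neeman, {\it The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. 9 (1996), 205--236.

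\bibitem{Sa1} R. Sazeedeh, {\it Gorenstein injectivity of the section functor}, arXiv:1008.4485.

\bibitem{Sa2} R. Sazeedeh, {\it Gorenstein injective filtrations over rings with dualizing complexes}, arXiv:2401.07987.

\bibitem{Sh} R. Y. Sharp, {\it Acceptable rings and homomorphic images of Gorenstein rings}, J. Algebra 44 (1977), 246--261.

\bibitem{St} G. Stevenson, {\it Filtrations via tensor actions}, arXiv:1206.2721.

\bibitem{Ta} R. Takahashi, {\it Openness of FID-loci}, Glasg. Math. J. 48 (2006), 431--435.

\bibitem{TT} R. W. Thomason and T. Trobaugh, {\it Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
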